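\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\od}{\mathfrak{od}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\w}{\omega}
\newcommand{\sbst}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bv}[1]{[\![#1]\!]}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
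\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}
\renewcommand{\proofname}{\textup{\textsc{Proof}}}

\title{The tower version of $\cov(\M)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malliaris and Shelah proved that $\fp=\ft$: centered families may be
replaced by chains in the definition of $\fp$. The same replacement in a
characterization of $\cov(\M)$ yields the cardinal $\od$, the critical
cardinality of Rothberger's property for $\tau$-covers. Mildenberger,
Shelah, and Tsaban asked whether $\cov(\M)<\od$ is consistent. We prove
that it is, and that even $\non(\N)<\od$ is consistent. We also determine
the regular values that $\ft$, $\cov(\M)$, and $\od$ can take
simultaneously.
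\end{abstract}

\maketitle

\section{Introduction}

Tsaban \cite{tau} introduced $\tau$-covers in order to study, by
topological means, the difference between centered and linearly ordered
families of sets of natural numbers. The motivating problem, whether
$\fp=\ft$, was solved positively by Malliaris and Shelah \cite{MS}.
Meanwhile, the study of selection principles for these covers
(\cite{tautau}, \cite{MST}) had produced a second problem of the same
kind. In the Scheepers diagram extended by $\tau$-covers, all critical
cardinalities but one were expressed in terms of classical cardinals. The
remaining one is related to $\cov(\M)$ as $\ft$ is related to $\fp$. We
show that this time the two cardinals can differ.

\subsection{Preliminaries}
We write $a\as b$ when $a\sm b$ is finite, and $f\le^* g$ when
$f(n)\le g(n)$ for all but finitely many $n$. A \emph{chain} is a subset
of $[\w]^\w$ any two of whose members are $\as$-comparable. A
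\emph{pseudo-intersection} of a family is an infinite set almost contained
in each of its members, and a \emph{tower} is a chain without one. The
least size of a tower is $\ft$. The ideals of meager and of null subsets of
$2^\w$ are $\M$ and $\N$. For the other cardinals, and for the inequalities
$$\w_1\le\ft\le\fb\le\fd\le\fc,\qquad
\ft\le\cov(\M)\le\non(\N),\qquad \cov(\N)\le\non(\M),$$
see \cite{Blass}.

Let $X$ be a set of reals. Our covers of $X$ are countable and open, and do
not have $X$ as a member. A bijectively enumerated cover $\{U_n:n<\w\}$ is a
\emph{$\tau$-cover} if the sets $\{n:x\in U_n\}$, $x\in X$, form a
chain.\footnote{These are the $\tau$-sequences of \cite{tau}. We use the
later terminology of \cite{tautau}.}
It is a \emph{$\gamma$-cover} if these sets are cofinite, and an
\emph{$\w$-cover} if they are centered, that is, any finitely many of them
have infinite intersection. The three classes of covers are denoted by
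$\Tau$, $\Gamma$, and $\Omega$, and $\Op$ is the class of all covers. The set
$X$ satisfies $S_1(\mathrm A,\mathrm B)$ if from every sequence of covers in
$\mathrm A$ one can select one member each, so that the selected sets form a
cover in $\mathrm B$. The least size of a set of reals without a property $P$
is its \emph{critical cardinality} $\non(P)$. For Rothberger's property
$S_1(\Op,\Op)$, it is $\cov(\M)$.

\subsection{The cardinal $\od$}
A set $\CA\sbst([\w]^\w)^\w$ is a \emph{$\tau$-family} if
$\{A(n):A\in\CA\}$ is a chain for each $n$. A function $g\in\w^\w$
\emph{$o$-diagonalizes} $\CA$ if
$$(\forall A\in\CA)(\exists n)\ g(n)\in A(n).$$
The \emph{$o$-diagonalization number} $\od$ is the least size of a
$\tau$-family that no function $o$-diagonalizes.

\begin{theorem}[Mildenberger, Shelah, Tsaban {\cite[\S4]{MST}}]\label{known}
\
\be
\item $\od=\non(S_1(\Tau,\Op))=\non(S_1(\Tau,\Omega))$.
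\item If chains are replaced by centered families in the definition of
$\od$, the resulting cardinal is $\cov(\M)$.
\item $\cov(\M)\le\od\le\fd$.
\item If $\cov(\M)=\w_1$, then $\od=\w_1$.
\ee
\end{theorem}

The same cardinal appears in the theory of $\tau^*$-covers \cite{MaST}.

\subsubsection*{The Main Problem}
By Theorem \ref{known}, $\cov(\M)=\od$ whenever $\fc\le\w_2$ or
$\cov(\M)=\fd$. The following was asked in 2004 (see also \cite{SPM} and
\cite[\S11]{OPIT}).

\begin{problem}[{\cite[Problem 4.9]{MST}}]\label{mainproblem}
Is $\cov(\M)<\od$ consistent with ZFC?
\end{problem}

We give a positive answer.

\begin{theorem}\label{main}
Let $\theta<\kappa$ be uncountable regular cardinals, and let
$\lambda\ge\kappa$ be a cardinal with $\lambda^{<\theta}=\lambda$. There is
a ccc forcing extension in which
\be
\item $\ft=\fb=\theta$,
\item $\cov(\N)=\non(\M)=\cov(\M)=\non(\N)=\kappa$, and
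\item $\od=\fd=\fc=\lambda$.
\ee
In particular, $\cov(\M)=\non(\N)=\w_2<\od=\w_3$ is consistent.
\end{theorem}

In Section \ref{sec:zfc} we show that the hypothesis $\theta<\kappa$ is
needed. Sections \ref{sec:good}--\ref{sec:model} prove the theorem, and
Section \ref{sec:s1} returns to sets of reals.

The forcing is a finite support iteration of a familiar kind, and (1) and (2)
are obtained by the methods of Judah and Shelah \cite{JS} and Brendle
\cite{Brendle}. The new ingredient is Theorem \ref{refine}: every
$\tau$-family in the extension, of whatever size, is refined by sequences
from a single intermediate model. The idea of reflecting a tower to an
intermediate stage is taken from Baumgartner and Dordal \cite{BD}, who
combined it with the preservation of towers by Hechler forcing. Random
forcing need not preserve towers (see \cite[\S8]{DG}). We use instead two
preservation properties involving measures on $\w$, with a pressing down
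argument between them.

\section{When the Two Cardinals Agree}\label{sec:zfc}

We first extend Theorem \ref{known}(4). The lemma is the argument used by
Piotrowski and Szyma\'nski \cite{PS} to prove $\ft\le\add(\M)$.

\begin{lemma}\label{dense}
Let $Q$ be the set of finite partial functions from an infinite set
$a\sbst\w$ to $\w$, ordered by extension. If $\alpha<\ft$ and
$\la D_\beta:\beta<\alpha\ra$ is a $\as$-decreasing sequence of dense subsets
of $Q$, then there is a dense $D\sbst Q$ with $D\as D_\beta$ for all
$\beta<\alpha$.
\end{lemma}

\begin{proof}
Enumerate $Q=\{q_i:i<\w\}$ bijectively. For $s\in Q$, let $Q_s$ be the set
of extensions of $s$. The sets $D_\beta\cap Q_s$ are infinite and
$\as$-decreasing, so they have a pseudo-intersection $P_s\sbst Q_s$. Choose
$u_\beta:Q\to\w$ such that
$$\{q_i\in P_s: i\ge u_\beta(s)\}\sbst D_\beta$$
for all $s$. Since $\alpha<\fb$, there is $u:Q\to\w$ that dominates each
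$u_\beta$ outside a finite set. For each $s$, pick $d_s=q_i\in P_s$ with
$i\ge u(s)$. The set $D=\{d_s:s\in Q\}$ is as required.
\end{proof}

\begin{theorem}\label{agree}
If $\cov(\M)=\ft$, then $\od=\ft$.
\end{theorem}

\begin{proof}
By Bartoszy\'nski's characterization of $\cov(\M)$
\cite[Theorem 2.4.1]{BJ}, there is a family
$\{f_\alpha:\alpha<\ft\}\sbst\w^\w$ such that every $g\in\w^\w$ is eventually
different from some $f_\alpha$. Close the family under finite changes. Then
every $g$ is everywhere different from some $f_\alpha$.

Partition $\w$ into infinite sets $a_n$, $n<\w$, and let $Q^n$ be the set of
finite partial functions from $a_n$ to $\w$. The set
$$O^n_\alpha=\{s\in Q^n:(\exists i\in\operatorname{dom}s)\ s(i)=f_\alpha(i)\}$$
is dense and closed under extensions. By Lemma \ref{dense}, we can choose
recursively dense sets $A_\alpha(n)\sbst O^n_\alpha$, $\alpha<\ft$, that are
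$\as$-decreasing in $\alpha$. When each $Q^n$ is identified with $\w$, the set
$\{A_\alpha:\alpha<\ft\}$ becomes a $\tau$-family. If
$\la s_n:n<\w\ra\in\prod_nQ^n$ $o$-diagonalized it, then any $g\in\w^\w$
extending $\bigcup_ns_n$ would agree somewhere with each $f_\alpha$. Thus
$\od\le\ft=\cov(\M)\le\od$.
\end{proof}

\section{Three Preservation Properties}\label{sec:good}

Fix an uncountable regular cardinal $\theta$. Call a finite support iteration
$\la\PP_\xi,\dot\QQ_\xi:\xi<\delta\ra$ \emph{admissible} if each iterand is
either random forcing, or is forced to be a ccc poset of size less than
$\theta$. Given a generic filter $G\sbst\PP_\delta$, write
$G_\xi=G\cap\PP_\xi$ and $V_\xi=V[G_\xi]$.

For $\xi\le\eta$, the model $V_\eta$ is a ccc extension of $V_\xi$. So every
set $X\in V_\eta$ of elements of $V_\xi$ is contained in a set from $V_\xi$ of
size at most $|X|+\aleph_0$. We refer to this as \emph{covering}. Also, if
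$\cf(\eta)>\w$, then every real of $V_\eta$ appears at an earlier stage.

Let $\Pi_n$ be the countable set of finitely supported, rational valued
probability measures on $\w$ that are concentrated on $\w\sm n$, and let
$\Pi=\prod_n\Pi_n$. For $\mu=\la\mu_n:n<\w\ra\in\Pi$, say that $a\sbst\w$ is
\emph{$\mu$-large} if
$$\liminf_n\mu_n(a)>0.$$
A fixed finite set has $\mu_n$-measure zero for all large $n$. Hence
$\mu$-large sets are infinite, and a set that almost contains a $\mu$-large
set is $\mu$-large.

We consider three relations $x\mathrel Ry$. In each case, $Z$ denotes the
space over which $y$ ranges.
\be
\item For $x\in\w^\w$ and $y\in Z=\w^\w$, $x\mathrel{R_1}y$ means that
$x\le^*y$.
\item For $x\sbst\w$ and $y\in Z=\Pi$, $x\mathrel{R_2}y$ means that $x$ is
$y$-large.
\item Fix $\mu\in\Pi$. For $x\sbst\w$ and $y\in Z=P(\w)$,
$x\mathrel{R_3^\mu}y$ means that $y$ is $\mu$-large and $y\as x$.
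\ee
Each $Z$ is a countable product of countable discrete spaces, and
$x\mathrel Ry$ holds iff $y\in C(x,k)$ for some $k<\w$, where $C(x,k)$ is,
respectively, the closed set
\begin{gather*}
\{y:(\forall n\ge k)\ x(n)\le y(n)\},\\
\{y:(\forall n\ge k)\ y_n(x)\ge2^{-k}\},\\
\{y:y\sm k\sbst x\text{ and }(\forall n\ge k)\ \mu_n(y)\ge2^{-k}\}.
\end{gather*}

Let $M\sbst N$ be models of set theory, with $\mu\in M$ in the third case.
Say that $N$ is \emph{$R$-good over $M$} if for each $y\in Z\cap N$ there is a
set $H\in M$ such that $H\sbst Z$, $|H|<\theta$, and
$$(\forall x\in M)\ \bigl(x\mathrel Ry\ \to\ (\exists z\in H)\ x\mathrel Rz\bigr).$$
Such a set $H$ \emph{captures} $y$ over $M$. This notion, its validity for
small posets, and its preservation in finite support iterations come from
\cite{JS} and \cite{Brendle}. We include those arguments in the form that we
need. What has to be checked for our particular relations is the random step.

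\begin{lemma}\label{random}
If $r$ is random over $M$, then $M[r]$ is good over $M$ for $R_1$, for $R_2$,
and for $R_3^\mu$ whenever $\mu\in\Pi\cap M$.
\end{lemma}

\begin{proof}
For $R_1$, this holds because random forcing is $\w^\w$-bounding. For the
other relations, work in $M$. Let $m$ be the usual measure on $2^\w$, and let
$\dot y$ be a name for an element of $Z$. It suffices to find a countable
$H\sbst Z$ such that, whenever a condition $q$ forces $\dot y\in C(x,k)$, we
have $x\mathrel Rz$ for some $z\in H$.

Consider $R_2$. The average
$$e_n=\sum_{\nu\in\Pi_n}m(\bv{\dot y_n=\nu})\cdot\nu$$
is a probability measure concentrated on $\w\sm n$. Choose $z_n\in\Pi_n$ with
$|z_n(a)-e_n(a)|\le2^{-n}$ for all $a\sbst\w$. If $q$ forces
$\dot y\in C(x,k)$, then $e_n(x)\ge2^{-k}m(q)$ for all $n\ge k$, and so $x$ is
$z$-large. Take $H=\{z\}$.

Consider $R_3^\mu$. For a nonempty clopen $U\sbst2^\w$, let
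$m_U(B)=m(B\cap U)/m(U)$. Let $H$ consist of the sets
$$z_{U,k}=\{i:m_U(\bv{i\in\dot y})\ge2^{-k-2}\},$$
for all such $U$ and all $k<\w$. Assume that $q$ forces $\dot y\in C(x,k)$, and
put $\varepsilon=2^{-k}$. By the Lebesgue density theorem, there is $U$ with
$m_U(q)>1-\varepsilon/4$. Let $z=z_{U,k}$. If $i\in z\sm k$, then
$\bv{i\in\dot y}$ is compatible with $q$, and therefore $i\in x$. Thus
$z\as x$. For $n\ge k$,
$$\frac{3\varepsilon}4\le\varepsilon\, m_U(q)\le\int\mu_n(\dot y)\,dm_U
=\sum_i\mu_n(\{i\})\,m_U(\bv{i\in\dot y})\le\mu_n(z)+\frac\varepsilon4 .$$
So $z$ is $\mu$-large, and $x\mathrel{R_3^\mu}z$.
\end{proof}

\begin{theorem}\label{good}
In an admissible iteration of length $\delta$, let $\xi\le\eta\le\delta$.
Then $V_\eta$ is good over $V_\xi$ for $R_1$, for $R_2$, and for $R_3^\mu$
whenever $\mu\in\Pi\cap V_\xi$.
\end{theorem}

\begin{proof}
We begin with an observation. Let $\QQ$ be a poset in a model $M$, let
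$\dot y$ be a $\QQ$-name for an element of $Z$, and let $q\in\QQ$. In $M$,
choose a decreasing sequence of conditions below $q$ that decide longer and
longer initial segments of $\dot y$. Let $y^q\in Z\cap M$ be the union of these
segments. Failure to belong to $C(x,k)$ is witnessed by a finite initial
segment. Hence, for all $x\in M$ and all $k$,
\begin{equation}\label{interp}
\text{if }q\Vdash\dot y\in C(x,k),\text{ then }y^q\in C(x,k).
\end{equation}
In particular, if $|\QQ|<\theta$, then $\{y^q:q\in\QQ\}$ captures the value of
$\dot y$ over $M$.

Fix $\xi$ and $R$. By the observation and Lemma \ref{random}, $V_{\zeta+1}$ is
$R$-good over $V_\zeta$ whenever $\xi\le\zeta<\delta$. We proceed by induction
on $\eta$. The case $\eta=\xi$ is trivial. Let $\eta>\xi$ and
$y\in Z\cap V_\eta$.

If $\eta=\zeta+1$, let $H$ capture $y$ over $V_\zeta$, and for each $z\in H$
let $H_z$ capture $z$ over $V_\xi$. Since $\theta$ is regular,
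$\bigcup_{z\in H}H_z$ has size less than $\theta$. By covering, it is contained
in a subset of $Z$ from $V_\xi$ of size less than $\theta$. This set captures
$y$ over $V_\xi$.

If $\cf(\eta)>\w$, then $y$ appears at an earlier stage, and the induction
hypothesis applies.

If $\cf(\eta)=\w$, fix a cofinal sequence $\xi\le\eta_0<\eta_1<\cdots$ in
$\eta$ and a name $\dot y$ for $y$. Apply the observation in $V_{\eta_j}$ to the
trivial condition of $\PP_\eta/G_{\eta_j}$, obtaining
$y^j\in Z\cap V_{\eta_j}$. Suppose that $x\in V_\xi$ and $y\in C(x,k)$. Using
$\PP_\xi$-names for $x$ and, if present, for $\mu$, take $p\in G_\eta$ that
forces this. The support of $p$ is finite, so $p\in G_{\eta_j}$ for some $j$.
Then in $V_{\eta_j}$ the trivial condition of the quotient forces
$\dot y\in C(x,k)$, and \eqref{interp} gives $x\mathrel Ry^j$. Now let $H_j$
capture $y^j$ over $V_\xi$ for each $j$, and apply covering to
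$\bigcup_jH_j$.
\end{proof}

\section{Chains in the Extension}\label{sec:chains}

Let $\kappa>\theta$ be regular. Consider an admissible iteration of length
$\delta$, and a strictly increasing continuous sequence
$\la\delta_\alpha:\alpha\le\kappa\ra\in V$ with $\delta_\kappa=\delta$. Write
$W_\alpha=V_{\delta_\alpha}$ and $W=W_\kappa$. We work in $W$. Elements of
$\Pi$ and countable sequences of subsets of $\w$ count as reals. The following
facts are standard.

\begin{lemma}\label{facts}
\
\be
\item If $\alpha\le\kappa$ has uncountable cofinality, then every real of
$W_\alpha$ is in $W_\beta$ for some $\beta<\alpha$.
\item Every sequence of reals of length less than $\kappa$ is in $W_\alpha$ for
some $\alpha<\kappa$.
\item For every sequence $\la x_\beta:\beta<\kappa\ra$ of reals, there are club
many $\alpha<\kappa$ with $\la x_\beta:\beta<\alpha\ra\in W_\alpha$.
\item Every sequence of reals of regular length $\nu>\kappa$ has a cofinal
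subsequence that is in $W_\alpha$ for some $\alpha<\kappa$.
\item Every $\w$-sequence of elements of $\bigcup_{\alpha<\kappa}W_\alpha$ is in
$W_\alpha$ for some $\alpha<\kappa$.
\ee
\end{lemma}

\begin{proof}
A nice name for a real involves countably many conditions, each with finite
support. This gives (1). For (2)--(4), fix in $V$ a sequence of nice names
$\dot x_\beta$ for the given reals, and a function $F$ into $\kappa$ such that
$\dot x_\beta$ is a $\PP_{\delta_{F(\beta)}}$-name. In (2), $F$ is bounded. In
(3), take the ordinals closed under $F$. In (4), $F$ is constant on a cofinal
set. In (5), all terms lie in a single $W_\beta$ with $\beta<\kappa$. By
covering, they lie in a countable set from $W_\beta$. Relative to an enumeration
of this set in $W_\beta$, the sequence is coded by a real, and (1) applies.
\end{proof}

Thus the only chains that may escape all intermediate models are those of
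coinitiality $\kappa$. The next lemma deals with them.

\begin{lemma}\label{reflect}
Let $\la t_\beta:\beta<\kappa\ra$ be a $\as$-decreasing sequence in $[\w]^\w$.
There is a club $C\sbst\kappa$ such that, for each $\alpha\in C$ of cofinality
$\theta$, the family $\{t_\beta:\beta<\alpha\}$ has a pseudo-intersection in
$W_\alpha$.
\end{lemma}

\begin{proof}
Let $C_0$ be a club as in Lemma \ref{facts}(3), and let
$E=\{\alpha\in C_0:\cf(\alpha)=\theta\}$. Since $\theta<\kappa$, the set $E$ is
stationary.

Fix $\alpha\in E$. Let $y_n$ be the point mass at $\min(t_\alpha\sm n)$. Then
$y\in\Pi$ and $t_\alpha$ is $y$-large. So each $t_\beta$, $\beta<\alpha$, is
$y$-large, and these sets belong to $W_\alpha$. By Theorem \ref{good} for $R_2$,
there is $H\in W_\alpha$ of size less than $\theta$ such that each of them is
$z$-large for some $z\in H$. As $\cf(\alpha)=\theta$, a single $z\in H$ serves
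cofinally many $\beta<\alpha$. The sequence is decreasing, so this $z$ serves
all $\beta<\alpha$. Call it $\mu^\alpha$.

By Lemma \ref{facts}(1), each $\mu^\alpha$ belongs to $W_\gamma$ for some
$\gamma<\alpha$. By Fodor's lemma, there is one $\gamma<\kappa$ such that
$\mu^\alpha\in W_\gamma$ for unboundedly many $\alpha\in E$. Consequently,
\begin{equation}\label{alllarge}
\text{every $t_\beta$, $\beta<\kappa$, is $\mu$-large for some
$\mu\in\Pi\cap W_\gamma$.}
\end{equation}

Let $C=C_0\sm\gamma$, and let $\alpha\in C$ have cofinality $\theta$. Apply
\eqref{alllarge} to $t_\alpha$ itself: it is $\mu$-large for some
$\mu\in W_\gamma\sbst W_\alpha$. Hence $t_\beta\mathrel{R_3^\mu}t_\alpha$ for
all $\beta<\alpha$. By Theorem \ref{good} for $R_3^\mu$, some set $H'$ captures
$t_\alpha$ over $W_\alpha$. Again, a single $z\in H'$ satisfies
$t_\beta\mathrel{R_3^\mu}z$ for cofinally many $\beta<\alpha$. This $z$ is in
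$W_\alpha$, it is infinite because it is $\mu$-large, and $z\as t_\beta$ for all
$\beta<\alpha$.
\end{proof}

\begin{theorem}\label{refine}
For every $\tau$-family $\CA\in W$, there is $\gamma<\kappa$ with the following
property. For each $A\in\CA$, there is a sequence
$B\in([\w]^\w)^\w\cap W_\gamma$ such that $B(n)\as A(n)$ for all $n$.
\end{theorem}

It will be essential that the whole sequence $B$, and not merely each of its
terms, belongs to $W_\gamma$.

\begin{proof}
For each $n$, choose an uncountable regular cardinal $\nu_n$ and a
$\as$-decreasing sequence $t^n=\la t^n_\beta:\beta<\nu_n\ra$ in $[\w]^\w$ such
that each $A(n)$, $A\in\CA$, almost contains some $t^n_\beta$. If the chain
$\{A(n):A\in\CA\}$ has a pseudo-intersection, a constant sequence of length
$\w_1$ will do. Otherwise, take a coinitial decreasing sequence in this chain of
least possible length. Let $K=\{n:\nu_n=\kappa\}$.

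For $n\notin K$, Lemma \ref{facts}(2) or (4) allows us to assume, after passing
to a cofinal subsequence, that $t^n\in\bigcup_{\alpha<\kappa}W_\alpha$. By Lemma
\ref{facts}(5), there is $\gamma_0<\kappa$ such that $K$ and
$\la t^n:n\notin K\ra$ belong to $W_{\gamma_0}$.

Apply Lemma \ref{facts}(3) to the reals $\la t^n_\beta:n\in K\ra$,
$\beta<\kappa$, and apply Lemma \ref{reflect} to $t^n$ for each $n\in K$. Let
$E$ be the set of ordinals of cofinality $\theta$ in the intersection of these
countably many clubs. It is stationary. For $\alpha\in E$, the model $W_\alpha$
contains the array $\la t^n_\beta:n\in K,\ \beta<\alpha\ra$, and it contains a
pseudo-intersection of $\{t^n_\beta:\beta<\alpha\}$ for each $n\in K$. By the
axiom of choice in $W_\alpha$, it contains a sequence
$s_\alpha=\la s^n_\alpha:n\in K\ra$ of such pseudo-intersections. This sequence
is a real. By Lemma \ref{facts}(1) and Fodor's lemma, there is $\gamma$ with
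$\gamma_0\le\gamma<\kappa$ such that $s_\alpha\in W_\gamma$ for unboundedly many
$\alpha\in E$.

Let $A\in\CA$, and choose $\beta_n<\nu_n$ with $t^n_{\beta_n}\as A(n)$. Take
$\alpha\in E$ above all $\beta_n$, $n\in K$, with $s_\alpha\in W_\gamma$. Since
$W$ is a ccc extension of $W_\gamma$, there is in $W_\gamma$ a sequence
$\la F_n:n\notin K\ra$ of countable sets with $\beta_n\in F_n\sbst\nu_n$. Put
$\zeta_n=\sup F_n<\nu_n$, and define
$$B(n)=\begin{cases}
s^n_\alpha & n\in K,\\
t^n_{\zeta_n} & n\notin K.
\end{cases}$$
Then $B\in W_\gamma$, and $B(n)\as t^n_{\beta_n}\as A(n)$ for all $n$.
\end{proof}

\section{Separating $\od$ from $\cov(\M)$}\label{sec:model}

For a chain $C$, let $\mathbb M(C)$ be the usual poset for adding a
pseudo-intersection of $C$. Its conditions are the pairs $(s,F)$ of finite sets
$s\sbst\w$ and $F\sbst C$. A condition $(s',F')$ extends $(s,F)$ if $s'$
end-extends $s$, $F'\supseteq F$, and $s'\sm s\sbst a$ for all $a\in F$. This
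poset is $\sigma$-centered and has size $|C|+\aleph_0$.

\begin{proof}[\textup{\textsc{Proof of Theorem \ref{main}}}]
Let $\rho$ be the ordinal $\lambda+\lambda$, and let
$\delta_\alpha=\rho\cdot\alpha$ for $\alpha\le\kappa$. We define an admissible
iteration of length $\delta_\kappa$, with the notation of Section
\ref{sec:chains}. For $\alpha<\kappa$ and $i<\rho$, the iterand at
$\delta_\alpha+i$ is
\begin{itemize}
\item Cohen forcing $\w^{<\w}$, if $i<\lambda$;
\item random forcing, if $i=\lambda$;
\item $\mathbb M(C^\alpha_i)$, if $\lambda<i<\rho$, where
$\la C^\alpha_i:\lambda<i<\rho\ra\in W_\alpha$ lists, possibly with repetitions,
all chains of size less than $\theta$ in $W_\alpha$.
\end{itemize}
We have $|\delta_\kappa|=\lambda=\lambda^{<\theta}$. Counting nice names shows,
by induction, that every initial segment of the iteration has a dense subset of
size at most $\lambda$ and forces $\fc^{<\theta}\le\lambda$. So the required
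lists exist, and $\fc=\lambda$ in $W$.

\medskip
(1) A chain of size less than $\theta$ belongs to some $W_\alpha$,
$\alpha<\kappa$, and has a pseudo-intersection in $W_{\alpha+1}$. Thus
$\theta\le\ft\le\fb$. Suppose that some $y\in W$ bounds the first $\theta$ Cohen
reals. Let $H$ capture $y$ over $V_\theta$ for $R_1$. Each of these Cohen reals
is then dominated by a member of $H$. But $H\sbst V_\xi$ for some $\xi<\theta$,
and the Cohen real added at $\xi$ is unbounded over $V_\xi$. This contradiction
shows that $\fb\le\theta$.

\medskip
(2) Any fewer than $\kappa$ Borel codes lie in some $W_\alpha$, $\alpha<\kappa$,
and $W_{\alpha+1}$ contains both a Cohen real and a random real over $W_\alpha$.
So $\cov(\M)$ and $\cov(\N)$ are at least $\kappa$. Picking one such Cohen real
for each $\alpha$ gives a nonmeager set, and picking one such random real for
each $\alpha$ gives a nonnull set. So $\non(\M)$ and $\non(\N)$ are at most
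$\kappa$. Since $\cov(\M)\le\non(\N)$ and $\cov(\N)\le\non(\M)$, all four
cardinals equal $\kappa$.

\medskip
(3) As $\od\le\fd\le\fc=\lambda$, it remains to $o$-diagonalize a given
$\tau$-family $\CA$ of size less than $\lambda$. Take $\gamma<\kappa$ and
sequences $B_A\in W_\gamma$, $A\in\CA$, as in Theorem \ref{refine}. In $W$,
choose $f_A\in\w^\w$ such that
\begin{equation}\label{cut}
B_A(n)\sm f_A(n)\sbst A(n)\quad\text{for all }n.
\end{equation}

Let $M=V_{\delta_\gamma+\lambda}$. Then $M=W_\gamma[\la c_i:i<\lambda\ra]$, where
$\la c_i:i<\lambda\ra$ is generic over $W_\gamma$ for the finite support product
of $\lambda$ copies of Cohen forcing. By Theorem \ref{good}, each $f_A$ is
captured over $M$, for $R_1$, by a set of size less than $\theta$. The union of
these sets has size at most $|\CA|\cdot\theta<\lambda$. By covering, there is
$H\in M$ with $H\sbst\w^\w$ and $|H|<\lambda$ such that, for all $A\in\CA$ and
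all $x\in\w^\w\cap M$,
\begin{equation}\label{capture}
\text{if }x\le^*f_A,\text{ then }x\le^*h\text{ for some }h\in H.
\end{equation}
There is $J\sbst\lambda$ in $W_\gamma$ such that $|J|<\lambda$ and $H$ is
contained in $M'=W_\gamma[\la c_i:i\in J\ra]$. Fix $i\in\lambda\sm J$. The real
$c=c_i$ is Cohen over $M'$. We claim that it $o$-diagonalizes $\CA$.

Let $A\in\CA$, and define
$$x(n)=\begin{cases}
c(n) & c(n)\in B_A(n),\\
0 & \text{otherwise.}
\end{cases}$$
Since $B_A\in W_\gamma$, we have $x\in M$. For $h\in H$ and $k<\w$, the set
$$\{s\in\w^{<\w}:(\exists n)\ k\le n<|s|,\ s(n)\in B_A(n),\text{ and }s(n)>h(n)\}$$
belongs to $M'$. It is dense, because the sets $B_A(n)$ are infinite. It follows
that $x\not\le^*h$ for all $h\in H$. By \eqref{capture}, there is $n$ with
$x(n)>f_A(n)$. For this $n$ we have $c(n)=x(n)\in B_A(n)\sm f_A(n)$, and
\eqref{cut} gives $c(n)\in A(n)$.
\end{proof}

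Thus, for regular values, Theorem \ref{agree} is the only restriction on the
cardinals $\ft\le\cov(\M)\le\od$.

\begin{corollary}\label{triples}
Assume GCH, and let $\theta\le\kappa\le\lambda$ be uncountable regular
cardinals. The following are equivalent.
\be
\item In some ccc extension, $\ft=\theta$, $\cov(\M)=\kappa$, and
$\od=\lambda$.
\item Either $\theta<\kappa$, or $\theta=\kappa=\lambda$.
\ee
\end{corollary}

\begin{proof}
$(1)\to(2)$ is Theorem \ref{agree}. For the converse, use Theorem \ref{main} if
$\theta<\kappa$. Otherwise, force Martin's Axiom together with $\fc=\lambda$.
\end{proof}

We can also locate $\od$ with respect to Cicho\'n's diagram.

\begin{corollary}\label{cichon}
Assume that ZFC is consistent, and let $\fx$ be one of the ten cardinals in
Cicho\'n's diagram.
\be
\item $\od\le\fx$ is provable iff $\fx$ is $\fd$, $\cof(\M)$, or $\cof(\N)$.
\item $\fx\le\od$ is provable iff $\fx$ is $\add(\N)$, $\add(\M)$, or
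$\cov(\M)$.
\ee
\end{corollary}

\begin{proof}
The listed inequalities follow from Theorem \ref{known}(3). Every entry not
listed in (1) is at most $\max\{\non(\M),\non(\N)\}$, which is consistently less
than $\od$ by Theorem \ref{main}. Part (2) needs only Theorem \ref{known}(4).
Every entry not listed there is $\w_2$ in the random model or in the Mathias
model, and $\cov(\M)=\w_1$ in both (see \cite[\S11]{Blass}).
\end{proof}

\section{Selections from $\tau$-Covers}\label{sec:s1}

Theorems \ref{known}(1) and \ref{main} have the following topological meaning.

\begin{corollary}\label{topological}
It is consistent that every set of reals of size less than $\fc$ satisfies
$S_1(\Tau,\Omega)$, while some such set is not null.
\end{corollary}

Sets with Rothberger's property are null. So neither $S_1(\Tau,\Omega)$ nor
$S_1(\Tau,\Op)$ provably implies $S_1(\Op,\Op)$. These implications are listed as
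unsettled in \cite[Table 1]{SPM}, as are those from $S_1(\Tau,\Gamma)$ and
$S_1(\Tau,\Tau)$ to $S_1(\Op,\Op)$. The strongest of the four properties is
$S_1(\Tau,\Gamma)$. Its critical cardinality is $\ft$ \cite{tau}, so a comparison
of cardinals cannot help there. A direct construction does.

A \emph{Sierpi\'nski set} is an uncountable set of reals whose intersection with
each null set is countable. Every such set satisfies $S_1(\Gamma,\Gamma)$
\cite[\S2]{JMSS}. Tsaban noted that it satisfies $S_1(\Tau,\Gamma)$ if, in
addition, each of its $\tau$-covers contains a $\gamma$-cover, and asked whether
there is such a set \cite[Problem 6.4]{tautau}.

\begin{theorem}\label{sierpinski}
Assume CH. There is a Sierpi\'nski set each of whose $\tau$-covers contains a
$\gamma$-cover. In particular, there is a nonnull set satisfying
$S_1(\Tau,\Gamma)$.
\end{theorem}

\begin{proof}
Write $a\prec b$ if $a\as b$ and $b\not\as a$. For a Borel function
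$h:2^\w\to P(\w)$ and a sequence $\bar x=\la x_i:i<\w\ra$ in $2^\w$, let
$$E(h,\bar x)=\{y\in2^\w:(\forall i)\ h(y)\prec h(x_i)\}.$$
Choose $y,x_0,\dots,x_{n-1}$ independently at random. At most one of these $n+1$
points has its $h$-value $\prec$-below those of all the others. By symmetry, the
probability that $y$ does is at most $1/(n+1)$. Letting $n\to\infty$ and using
Fubini's theorem, we see that $E(h,\bar x)$ is null for almost all $\bar x$.

Let $\la h_\alpha:\alpha<\w_1\ra$ list the Borel functions from $2^\w$ to
$P(\w)$, and let $\la N_\alpha:\alpha<\w_1\ra$ list the Borel null sets. Choose
sequences $\bar x^\alpha$ recursively, so that
$E_\alpha=E(h_\alpha,\bar x^\alpha)$ is null and no term of $\bar x^\alpha$ is in
$\bigcup_{\beta<\alpha}(N_\beta\cup E_\beta)$. Almost every sequence has these
properties. The set $X=\{x^\alpha_i:\alpha<\w_1,\ i<\w\}$ meets each $N_\beta$ in
a countable set and is contained in none of them. So it is a Sierpi\'nski set.

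Let $\{U_n:n<\w\}$ be a $\tau$-cover of $X$. Extending the sets $U_n$ to open
subsets of $2^\w$, we find $\alpha$ such that $h_\alpha(x)=\{n:x\in U_n\}$ for all
$x\in X$. Let $X_0=\{x^\beta_i:\beta\le\alpha,\ i<\w\}$. The countable chain
$h_\alpha[X_0]$ has a pseudo-intersection $a$. If $y\in X\sm X_0$, then
$y\notin E_\alpha$. Since $h_\alpha[X]$ is a chain, there is $i$ with
$h_\alpha(x^\alpha_i)\as h_\alpha(y)$. Hence $a$ is a pseudo-intersection of all of
$h_\alpha[X]$, and $\{U_n:n\in a\}$ is a $\gamma$-cover of $X$.
\end{proof}

We close with two questions that our method does not answer. In the models of
Theorem \ref{main}, $\od$ takes its largest possible value $\fd$.

\begin{question}
Is $\cov(\M)<\od<\fd$ consistent?
\end{question}

Besides $\fd$ and $\non(\N)$, the reaping number $\mathfrak r$ is a classical
upper bound on $\cov(\M)$.

\begin{question}
Is $\od\le\mathfrak r$ provable in ZFC?
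\end{question}

\end{document}
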